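# The Computational Threshold of Sparse Blind Gain and Phase Calibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** In blind gain and phase calibration (BGPC), $n$ sensors with unknown complex gains observe $N$ unknown $s$-sparse signals in $\mathbb C^m$ through a known matrix. For a Gaussian matrix, the existing guarantee without prior knowledge of the phases needs about $s^2$ sensors. Li, Lee and Bresler conjectured that this scaling is intrinsic. We show that the answer depends on the number of snapshots. Up to logarithmic factors, polynomial-time recovery is possible with $s+\min\{s^2,m/N\}$ sensors for sparse signals, and with $s+\min\{s^2,m\}/N$ sensors for jointly sparse signals. This holds for arbitrary nonzero gains and all well-conditioned signals, once $N$ exceeds a constant. We prove matching lower bounds for low-degree polynomials. Where the term $m/N$ is binding, the transition is sharp: a spectral method gives exact recovery if $nN\ge(1+\varepsilon)m$, and low-degree tests fail if $nN\le(1-\varepsilon)m$. Gaussian noise multiplies this threshold by $(1+1/\mathrm{SNR})^2$.

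## I. Introduction

A calibrated compressed sensing system recovers $s$-sparse signals in $\mathbb C^m$ from about $s\log(m/s)$ sensors. If each sensor has an unknown gain and phase, these must be estimated together with the signals. The basic question is how many more sensors an efficient algorithm then needs, and how much it helps to take more snapshots.

Li, Lee and Bresler [1] analyzed a truncated power iteration for this problem. For jointly sparse signals, it succeeds with $n\gtrsim s$ sensors and $N\gtrsim\sqrt s$ snapshots if the phases are approximately known. Without this side information, their initialization needs $n\gtrsim s^2$. They asked for optimal guarantees, in particular for signals with different supports. They also conjectured that the quadratic scaling is intrinsic, although their experiments showed linear scaling.

This paper gives algorithms and low-degree lower bounds that meet, up to logarithmic factors, over the whole range of $m$ and $s$, for $N$ above a constant. In a large part of this range they meet with the exact constant.

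Section II describes the algorithms and Section III states the results. Section IV collects the estimates used in the proofs of Section V. The estimates are proved in the Appendix.

### A. Notations

The rows of $A,X,Y,W$ are written as column vectors $a_k,x_\ell,y_k,w_k$. The inner product is $\langle P,Q\rangle=\operatorname{tr}(P^*Q)$, and $\|\cdot\|$ is the Euclidean or spectral norm. The entrywise product is $\circ$, and $M^\circ$ is $M$ with its diagonal set to zero. The all-ones vector is $\mathbf 1$.

A matrix is *$s$-sparse* if each column has at most $s$ nonzero entries, and *jointly $s$-sparse* if it has at most $s$ nonzero rows. The map $\Pi_s$ keeps the $s$ largest entries, in modulus, of each column. We put
$$s_*=s\log(em/s),\qquad \operatorname{dist}(V,X)=\min_\varphi\|V-e^{i\varphi}X\|_F .$$
The symbol $\gtrsim$ hides logarithmic factors.

### B. Problem Formulation

We are given $A\in\mathbb C^{n\times m}$, with $n\le m$, and
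$$Y=\operatorname{diag}(\lambda)(AX+W)\in\mathbb C^{n\times N}.\tag{1}$$
The gains $\lambda\in\mathbb C^n$ and the $s$-sparse matrix $X\in\mathbb C^{m\times N}$ are unknown. The goal is to recover both, up to a common scalar. We place the noise $W$ before the gains because we allow gains of arbitrary size.

**Table I. Sample complexities for Gaussian $A$**

| Method | Side information | Sparsity | Joint sparsity |
|---|---|---|---|
| [1] | rough phases | – | $n\gtrsim s,\ N\gtrsim\sqrt s$ |
| [1] | none | – | $n\gtrsim s^2,\ N\gtrsim\sqrt s$ |
| This paper, $N\ge C$ | rough phases | $n\ge Cs_*$ | $n\ge Cs_*$ |
| This paper, $N\ge C$ | none | $n\gtrsim s+\min\{s^2,m/N\}$ | $n\gtrsim s+\min\{s^2,m\}/N$ |

The last row is optimal for low-degree polynomials, up to logarithmic factors.

### C. Our Contributions

We first state the results for noiseless data and signals whose columns are orthogonal with equal norms. Section III allows noise and any bounded condition number.

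**Theorem 1.1.** *For each $\varepsilon\in(0,1]$ there is a constant $C$ with the following property. Let $N\ge C$ and $n\ge Cs_*$, and suppose that one of the following holds:*

1. *$nN\ge(1+\varepsilon)m$;*
2. *$X$ is jointly $s$-sparse and $n\ge C(s+s^2/N)\log m$;*
3. *$n\ge Cs^2\log m$.*

*Then, with probability at least $1-C/n$ and for all nonzero gains, a polynomial-time algorithm converges linearly to $(\lambda,X)$ up to scaling.*

**Theorem 1.2.** *Let $n\to\infty$, $n\ge s$, $1\le D=o(n)$ and $nN\le(1-\varepsilon)m$. Suppose that $nD=o(s^2)$ in the sparsity case, or that $nND=o(s^2)$ in the joint sparsity case. Then there is a distribution of signals and unit-modulus gains under which no polynomial of degree $D$ strongly separates the data from pure noise.*

Fewer than $s$ sensors cannot suffice even if $\lambda$ and the supports are known. Together with this fact, the two theorems give the last row of Table I. They have three consequences.

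* **A sharp transition.** When $s_*\ll n\ll s^2/D$, the threshold is $nN=m$. The total number of measurements must exceed the ambient dimension of one signal, and the sparsity level does not appear. For example, if $s=N=m^{2/5}$, the threshold is $n=(1+o(1))m^{3/5}$. Exhaustive search needs only $O(m^{2/5}\log m)$ sensors.
* **The quadratic conjecture.** For low-degree polynomials, it holds for unstructured supports and $N\le m/s^2$. It fails for substantially larger $N$, and for joint sparsity once $N\gg\log m$.
* **Optimal rates when $m=O(n)$.** The experiments in [1] use $m=2n$. In this regime, a constant number of snapshots and $O(s_*)$ sensors suffice with no side information.

Theorem 1.2 is unconditional as a statement about polynomials. For general polynomial-time algorithms it is evidence of hardness and not a proof, since the low-degree heuristic has counterexamples [22].

### D. Related Work

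Identifiability in BGPC is studied in [2], and the subspace case in [1], [3]. For sparse signals, convex programs [4] and message passing [5] show phase transitions in experiments. When $A$ is the Fourier matrix, the guarantees in [6], [7] use random signals and at least about $n$ snapshots. We do not treat that matrix. Calibration from $YY^*$ is classical [8], [9], but those methods need an accurate covariance estimate. Here $N$ may be constant and $X$ is deterministic.

With the phases regarded as nuisance variables, BGPC is a multi-index model. For $N=1$ and unit gains it is phase retrieval, whose weak recovery threshold $n=m$ is due to Mondelli and Montanari [10]. Sharp weak recovery thresholds for real multi-index models are obtained in [11]–[13]. These works fix the number of indices and take $n$ proportional to $m$. Our bounds are uniform in $N$, allow $n\ll m$, and give exact recovery. The quadratic barrier for a single sparse vector is studied in [20], [21].

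We use several existing ideas. The diagonal correction in Algorithm 1 is of the type introduced for inhomogeneous spiked Wigner matrices in [14]. Its analysis relies on the two-sided bounds of [15] and on Lehner's formula [16]. Algorithm 2 is a matrix-valued form of diagonal thresholding [17]. Algorithm 3 is the truncated power iteration of [18], [1], with the gains eliminated. The lower bounds use the low-degree method [19].

## II. Spectral Algorithms for BGPC

### A. Eliminating the Gains

Let $\hat y_k=y_k/\|y_k\|$, and let $\hat Y$ have rows $\hat y_k^\top$. Let $\zeta_k=\overline{\lambda_k}/|\lambda_k|$ be the phase of $1/\lambda_k$. Define $Z:\mathbb C^{m\times N}\to\mathbb C^n$ by
$$(ZV)_k=\langle\hat y_k,V^\top a_k\rangle,\qquad Z^*u=A^*\operatorname{diag}(u)\hat Y .$$
Then
$$ZZ^*=H\circ AA^*,\qquad H_{kl}=\langle\hat y_k,\hat y_l\rangle .$$
If $W=0$, then $X^\top a_k$ is parallel to $\hat y_k$. Hence $X$ is a null vector of $A^*A-Z^*Z$, and $(ZX)_k=\|y_k\|/\lambda_k$.

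Let $\sigma^2$ be the noise-to-signal ratio, defined in Assumption 4 below. Put
$$\mu=(1+\sigma^2)^{-1/2},\qquad\theta=\mu^2n .$$

### B. Initialization

The off-diagonal entries of $ZZ^*$ have mean close to $\mu^2\zeta_k\overline{\zeta_l}$ and variance about $m/N$. This suggests an outlying eigenvalue when $\theta^2>mn/N$.

> **Algorithm 1 (Gram initialization).** Compute $h_k=\sum_{l\ne k}|H_{kl}|^2$. Return a leading unit eigenvector $u$ of
> $$K=H^\circ\circ AA^*-\frac m\theta\operatorname{diag}(h).$$

For joint sparsity, we first locate the large rows of $X$.

> **Algorithm 2 (screening, with parameter $S$).** For each $\ell\le m$, form
> $$M_\ell=\sum_k(|a_{k\ell}|^2-1)\hat y_k\hat y_k^* .$$
> Let $\Omega$ be the set of the $S$ indices with the largest $\lambda_{\max}(M_\ell)$. Restrict $Z$ to matrices whose nonzero rows lie in $\Omega$. Return a leading left singular vector $u$ of this restriction.

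### C. Truncated Power Iteration

Let $\mathcal T=I-(A^*A-Z^*Z)/n$ and $\Pi'_s(B)=\Pi_s(B)/\|\Pi_s(B)\|_F$.

> **Algorithm 3.** Given $u$, set $V^{(0)}=\Pi'_s(Z^*u)$ and
> $$V^{(t+1)}=\Pi'_s(\mathcal TV^{(t)}).$$
> Estimate $X$ by $V^{(t)}$, and $1/\lambda_k$ by $\gamma_k^{(t)}=(ZV^{(t)})_k/\|y_k\|$.

Each iteration takes $O(mnN)$ operations.

## III. Main Results

### A. Main Assumptions

Fix $\kappa\ge1$ and $\sigma_0\ge0$.

**Assumption 1.** The entries of $A$ are i.i.d. $\mathcal{CN}(0,1)$, and $n\le m$.

**Assumption 2.** Every $\lambda_k$ is nonzero.

**Assumption 3.** The matrix $X$ is deterministic and $s$-sparse, with $\|X\|_F=1$. Its nonzero singular values lie within a factor $\kappa$ of each other.

**Assumption 4.** The matrix $W$ is independent of $A$ and has i.i.d. $\mathcal{CN}(0,\sigma^2/N)$ entries, where $\sigma\le\sigma_0$ is known.

The effective number of snapshots is the stable rank
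$$r=\|X\|^{-2}.$$
It satisfies $r\le\operatorname{rank}X\le\min\{N,\kappa^2r\}$. For orthogonal columns of equal norm, $r=N$.

### B. Guarantees for the Initialization

**Theorem 3.1.** *Let $\varepsilon\in(0,1]$. There are constants $C$ and $N_1$, depending only on $\varepsilon,\kappa,\sigma_0$, such that the following holds if $r,n\ge C$. In each case below, with probability at least $1-C/n$,*
$$|\langle\zeta,u\rangle|\ge(\varepsilon/8)\sqrt n .$$

*(a) $nr\ge(1+\varepsilon)(1+\sigma^2)^2m$, and $u$ comes from Algorithm 1.*

*(b) $X$ is jointly $s$-sparse, $n\ge C(s+s^2/r)\log(mN)$, and $u$ comes from Algorithm 2 with $S=s$.*

*(c) $X$ has full column rank, $n\ge Cs^2\log m$, and $u$ comes from Algorithm 2 applied to the first $N_1$ columns of $Y$ with $S=N_1s$.*

Part (a) does not use sparsity.

### C. Error Bound for the Iteration

Any constant correlation with the phases is enough for recovery.

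**Theorem 3.2.** *Let $c\in(0,1]$ and $\eta\in(0,1/2]$. There is $C=C(c,\eta,\sigma_0)$ such that, if $r\ge C$ and $n\ge Cs_*$, the following holds with probability at least $1-C/n$. For every unit vector $u$ with $|\langle\zeta,u\rangle|\ge c\sqrt n$ and every $t\ge0$,*
$$\operatorname{dist}(V^{(t)},X)\le\min\{\eta,\ 2^{-t}+32\sigma\}.$$
*If $\varphi$ attains this distance, then $\|ZV^{(t)}-\mu e^{i\varphi}\zeta\|\le2\eta\sqrt n$. If $\sigma=0$, then also*
$$\sum_k\|X^\top a_k\|^2\,|\lambda_k\gamma^{(t)}_k-e^{i\varphi}|^2\le2n\,4^{-t}.$$

The vector $u$ may depend on the data, so Theorems 3.1 and 3.2 together give Theorem 1.1. At any fixed signal-to-noise ratio, the error $\eta$ can be made arbitrarily small. Theorem 3.2 also answers the question of [1] on truncated power iteration, for this variant of the iteration and Gaussian noise.

### D. Lower Bounds

Under the planted law $\mathbb P$, the data follow (1) with $X=U/\sqrt N$. The gains are independent and uniform on the unit circle. The matrix $U$ has orthonormal columns and is drawn from one of two priors.

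* *Sparse prior* ($sN\le m$). The columns have uniformly random disjoint supports of size $s$. The nonzero entries have modulus $1/\sqrt s$ and independent uniform phases.
* *Jointly sparse prior* ($N\le s\le m$). A uniformly random set of $s$ rows carries a Haar-distributed $s\times N$ isometry.

Under the null law $\mathbb Q$, the matrix $Y$ is independent of $A$ and has i.i.d. $\mathcal{CN}(0,(1+\sigma^2)/N)$ entries. Define
$$\operatorname{Adv}_D=\sup_f\frac{|\mathbb E_{\mathbb P}f|}{(\mathbb E_{\mathbb Q}|f|^2)^{1/2}},$$
where $f$ ranges over nonzero polynomials of degree at most $4D$ in the real and imaginary parts of $(A,Y)$.

**Theorem 3.3.** *Let $1\le D<m$ and $\varepsilon\in(0,1)$. Then $\operatorname{Adv}_D^2\le1/\varepsilon$ in each of the following cases.*

*(a) The prior is sparse, and*
$$\mu^4(n+D)\Big(\frac N{m-D}+\frac D{s^2}\Big)\le1-\varepsilon .$$

*(b) The prior is jointly sparse, and*
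$$\mu^4(n+D)\Big(1+\frac Ns\Big)^2\Big(\frac Nm+\frac{2ND}{s^2}\Big)\le1-\varepsilon .$$

A polynomial *strongly separates* $\mathbb P$ and $\mathbb Q$ if its standard deviation under each law is of smaller order than the difference of its means. This forces $\operatorname{Adv}_D\to\infty$. Under the hypotheses of Theorem 1.2 we have $sN\le m$, and in the joint case $N=o(s)$. So Theorem 1.2 follows. With noise, the threshold is $nN=(1+\sigma^2)^2m$, as in Theorem 3.1(a).

**Remark 3.4.** Suppose $N\ge C$ and $n\ge Cs_*$. Then recovery is at least as hard as testing. Indeed, let an algorithm return an $s$-sparse unit $V$, with $|\langle X,V\rangle|\ge c$ under $\mathbb P$. By Lemma 4.4, with high probability $\|ZV\|$ exceeds $c\mu\sqrt n/2$ under $\mathbb P$ and does not under $\mathbb Q$.

The barrier is computational. Maximizing $\|ZV\|$ over all $s$-sparse unit $V$ gives a valid initialization whenever $n\ge Cs_*$, by the argument for Theorem 3.1(b).

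## IV. Fundamental Estimates

Replacing $\lambda$ by $\mathbf 1$ multiplies $Z$ and $u$ on the left by $\operatorname{diag}(\zeta)^*$ and leaves $V^{(t)}$ unchanged. In analyzing the algorithms we therefore take $\lambda=\zeta=\mathbf 1$. The guarantees then hold for all gains simultaneously. Put
$$g_k=\mu(X^\top a_k+w_k),\qquad\hat g_k=g_k/\|g_k\|=\hat y_k .$$
The $g_k$ are i.i.d. $\mathcal{CN}(0,\Sigma)$, with $\operatorname{tr}\Sigma=1$ and $\|\Sigma\|\le1/r$.

From now on, unless stated otherwise, $C$ depends only on $\kappa$ and $\sigma_0$. We fix $\delta\in(0,1)$ and assume that $r$ and $n$ are large enough in terms of $\delta,\kappa,\sigma_0$. *With high probability* (w.h.p.) means with probability at least $1-C_\delta/n$.

### A. Two Matrix Inequalities

Besides standard Gaussian and empirical process inequalities [24], [25], we use the following results.

**Fact 4.1** ([15, Corollary 2.3], with the formula of [16]). *Let $\Xi$ be an $n\times n$ Hermitian matrix with zero diagonal and independent entries $\Xi_{kl}\sim\mathcal{CN}(0,b_{kl})$ for $k>l$. Put $b_{lk}=b_{kl}$, $b_{kk}=0$ and $b_k=\sum_lb_{kl}$. For a deterministic Hermitian $M_0$, define*
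$$\mathcal E(M_0)=\inf_{M\succ0}\lambda_{\max}\Big(M_0+M^{-1}+\operatorname{diag}\Big(\sum_lb_{kl}M_{ll}\Big)_k\Big).$$
*Let $v^2=\max b_{kl}$, $\rho^2=\max b_k$ and $e_0=(v\rho)^{1/2}(\log n)^{3/4}$. Then, for an absolute constant $C$ and all $t\ge0$,*
$$|\mathbb E\lambda_{\max}(M_0+\Xi)-\mathcal E(M_0)|\le Ce_0,$$
$$\mathbb P\big(|\lambda_{\max}(M_0+\Xi)-\mathcal E(M_0)|>Ce_0+Cvt\big)\le e^{-t^2}.$$

**Fact 4.2** ([23, Theorem 6.2]). *Let $Q_1,\dots,Q_n$ be independent centered Hermitian $N\times N$ matrices, with $\mathbb EQ_k^p\preceq(p!/2)\,vI$ for all $p\ge2$. Then*
$$\mathbb P\Big(\lambda_{\max}\Big(\sum_kQ_k\Big)\ge t\Big)\le N\exp\Big(-\frac{t^2/2}{nv+t}\Big).$$

### B. The Operator $Z$ on Sparse Matrices

We omit the index $k$ when considering a single sensor.

**Lemma 4.3.** *Let $\|v\|=1$ and $\|V\|_F\le1$. Each of*
$$\|g\|-1,\qquad\langle v,\hat g\rangle,\qquad\langle\hat g,V^\top a\rangle-\mu\langle X,V\rangle$$
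*has $L^{16}$ norm at most $C/\sqrt r$. Moreover, $\mathbb E\|g\|^{-32}\le C$ and $\mathbb E|\langle v,\hat g\rangle|^2\le(1+C/\sqrt r)/r$.*

Let $\mathcal V$ be the set of $2s$-sparse matrices with Frobenius norm at most one.

**Lemma 4.4.** *If $n/s_*$ is large enough in terms of $\delta$, then w.h.p., for all $V,V'\in\mathcal V$,*
$$\|ZV-\mu\langle X,V\rangle\mathbf 1\|\le\delta\sqrt n,\qquad|\langle V',(I-A^*A/n)V\rangle|\le\delta .$$
*The same holds under $\mathbb Q$, with $\mu=0$ and $r=N$.*

### C. The Gram Matrix

**Lemma 4.5.** *W.h.p., $\max_kh_k\le(1+\delta)n/r$ and $\max_{k\ne l}|H_{kl}|^2\le\sqrt n/r$.*

Let $R=\operatorname{rank}X$. Choose a unitary matrix $[U_1,U_2]$ such that the $R$ columns of $U_1$ span the range of $X$. Put $A_1=AU_1$ and $A_2=AU_2$. Then $AA^*=A_1A_1^*+A_2A_2^*$, and $A_2$ is independent of $(A_1,W)$, hence of $H$.

**Lemma 4.6.** *W.h.p., $\|H^\circ\circ A_1A_1^*-\mu^2\mathbf 1\mathbf 1^\top\|\le\delta n$.*

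Write $A_2A_2^*=LL^*$, where $L$ is the $n\times n$ lower triangular Bartlett factor. Its entries are independent. For $l\le m-R$, the variable $L_{ll}^2$ is Gamma distributed with shape $m-R-l+1$, and $L_{kl}\sim\mathcal{CN}(0,1)$ for $k>l$. Any remaining columns are zero.

Define a Hermitian matrix $\Xi$ with zero diagonal by
$$\Xi_{kl}=H_{kl}L_{kl}L_{ll}\qquad(k>l).$$
Given $H$ and the diagonal of $L$, it has the form in Fact 4.1, with $b_{kl}=|H_{kl}|^2L_{ll}^2$ for $k>l$.

**Lemma 4.7.** *If $m\le nr$, then w.h.p. $\max_lL_{ll}^2\le(1+\delta)m$ and*
$$\Big\|H^\circ\circ A_2A_2^*-\frac m\theta\operatorname{diag}(h)-\Xi+\frac{\operatorname{diag}(b)}\theta\Big\|\le\delta n .$$

The diagonal correction produces a spectral gap even when the row variances $b_k$ are unequal.

**Lemma 4.8.** *In the setting of Fact 4.1, suppose $\max_kb_k\le\tau^2$ with $0<\tau<\theta$. For every unit vector $z$,*
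$$\mathcal E\big(-\operatorname{diag}(b)/\theta\big)\le2\tau-\tau^2/\theta,\qquad\mathcal E\big(\theta zz^*-\operatorname{diag}(b)/\theta\big)\ge\theta .$$

### D. Screening and the Low-Degree Advantage

**Lemma 4.9.** *Suppose $X$ is jointly $s$-sparse and $n\ge C(s+s^2/r)\log(mN)$. Then w.h.p. the set $\Omega$ of Algorithm 2, with $S=s$, contains every $\ell$ with $\|x_\ell\|^2\ge1/(2s)$.*

**Lemma 4.10.** *For any prior on $m\times N$ matrices with orthonormal columns, and independent draws $U,U'$,*
$$\operatorname{Adv}_D^2\le\sum_{d=0}^D\frac{\mu^{4d}(n+D)^d}{d!}\,\mathbb E|\langle U,U'\rangle|^{2d}.$$

## V. Proofs of the Main Results

### A. Proof of Theorem 3.1

*Part (a).* Note that $m\le nr$. Let $z=\mathbf 1/\sqrt n$. By Lemmas 4.6 and 4.7, w.h.p.
$$\big\|K-\big(\theta zz^*+\Xi-\operatorname{diag}(b)/\theta\big)\big\|\le2\delta n .$$
Put $\tau=\theta/\sqrt{1+\varepsilon/2}$. For $\delta$ small in terms of $\varepsilon$, Lemmas 4.5 and 4.7 give
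$$b_k\le(1+\delta)^2\frac{mn}r\le\frac{(1+\delta)^2\theta^2}{1+\varepsilon}\le\tau^2,\qquad b_{kl}\le\frac{2m\sqrt n}r\le2n^{3/2}.$$

Condition on $H$ and the diagonal of $L$, and apply Fact 4.1 with $t=\sqrt{\log n}$. The error term is $O(n^{7/8}\log^{3/4}n)$, which is at most $\delta n$ for large $n$. By Lemma 4.8, w.h.p.
$$\lambda_{\max}(K)\ge\theta-3\delta n,\qquad u^*Ku\le\theta|\langle z,u\rangle|^2+2\tau-\tau^2/\theta+3\delta n .$$
The two left-hand sides are equal, so
$$|\langle z,u\rangle|^2\ge(1-\tau/\theta)^2-6\delta/\mu^2 .$$
Since $1-\tau/\theta\ge\varepsilon/6$, this is at least $\varepsilon^2/64$ for small $\delta$.

*Part (b).* Let $X_\Omega$ be $X$ with the rows outside $\Omega$ set to zero. By Lemma 4.9, $\|X_\Omega\|_F^2\ge1/2$. Let $\varsigma$ be the largest singular value of the restriction of $Z$. Let $V$ be the corresponding unit right singular vector, so that $ZV=\varsigma u$. Both $V$ and $X_\Omega$ lie in $\mathcal V$. By Lemma 4.4,
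$$\Big(\frac\mu{\sqrt2}-\delta\Big)\sqrt n\le\frac{\|ZX_\Omega\|}{\|X_\Omega\|_F}\le\varsigma=\langle u,ZV\rangle\le\mu|\langle u,\mathbf 1\rangle|+\delta\sqrt n .$$
For $\delta\le\mu/10$, this gives $|\langle u,\mathbf 1\rangle|\ge\sqrt n/2$.

*Part (c).* The first $N_1$ columns of $X$ form a jointly $N_1s$-sparse matrix. It has condition number at most $\kappa$, stable rank at least $N_1/\kappa^2$, and squared Frobenius norm at least $N_1/(\kappa^2N)$. After rescaling it to unit norm, the noise parameter is at most $\kappa\sigma_0$. Choose the constant $N_1$ so that this stable rank is large enough for part (b). Then take $C\ge N_1$, which ensures $N\ge N_1$. The sample size required in (b) is $O(s^2\log m)$. ∎

### B. Proof of Theorem 3.2

Take $\delta=c\eta/(64(1+\sigma_0^2))$. Work on the event of Lemma 4.4 and the event $\|W\|_F^2\le2\sigma^2n$. Both hold w.h.p.

Define $\|B\|_{\mathcal V}=\sup_{V'\in\mathcal V}|\langle V',B\rangle|$. Let $P\neq0$ be $s$-sparse. On the union of the supports of $P$ and $\Pi_s(B)$, the matrix $\Pi_s(B)$ is a best $s$-sparse approximation of $B$. Hence $\|\Pi_s(B)-P\|_F\le2\|B-P\|_{\mathcal V}$, and
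$$\big\|\Pi'_s(B)-P/\|P\|_F\big\|_F\le4\|B-P\|_{\mathcal V}/\|P\|_F .\tag{2}$$
Lemma 4.4 gives, for every $2s$-sparse $V$,
$$\|Z^*u-\mu\langle\mathbf 1,u\rangle X\|_{\mathcal V}\le\delta\sqrt n,\qquad\|\mathcal TV-\mu^2\langle X,V\rangle X\|_{\mathcal V}\le4\delta\|V\|_F .\tag{3}$$

Write $d_t=\operatorname{dist}(V^{(t)},X)$. By (2) and (3), $d_0\le4\delta/(\mu c)\le\eta$. If $d_t\le\eta$, then $|\langle X,V^{(t)}\rangle|\ge7/8$, so $d_{t+1}\le19\delta/\mu^2\le\eta$. Thus $d_t\le\eta$ for all $t$. In each of these steps $2\|B-P\|_{\mathcal V}<\|P\|_F$, so the normalization is well defined.

Next, $(A^*A-Z^*Z)X=A^*E$, where the $k$th row of $E$ is
$$(I-\hat y_k\hat y_k^*)X^\top a_k=-(I-\hat y_k\hat y_k^*)w_k .$$
Since $\|AV'\|_F\le\sqrt{2n}$ on $\mathcal V$, we get $\|\mathcal TX-X\|_{\mathcal V}\le2\sigma$.

After a global phase rotation, write $V^{(t)}=X+\Delta$ with $\|\Delta\|_F=d_t$. Let $P=(1+\mu^2\langle X,\Delta\rangle)X$, so that $\|P\|_F\ge1/2$. Applying (3) to $\Delta$ gives
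$$\|\mathcal TV^{(t)}-P\|_{\mathcal V}\le2\sigma+4\delta d_t .$$
By (2), $d_{t+1}\le16\sigma+d_t/2$. Hence $d_t\le2^{-t}+32\sigma$.

The bound on $ZV^{(t)}$ follows from Lemma 4.4 and $d_t\le\eta$. If $\sigma=0$, the sum in the theorem equals $\|Z(V^{(t)}-e^{i\varphi}X)\|^2$. This is at most $\|A(V^{(t)}-e^{i\varphi}X)\|_F^2\le2nd_t^2$. ∎

### C. Proof of Theorem 3.3

Suppose a random variable $J$ with nonnegative integer values has $k$th factorial moment at most $\nu^k$ for all $k\le d$. Comparison with a Poisson variable gives
$$\mathbb EJ^d\le(\nu+d)^d.\tag{4}$$

*Part (a).* Let $J$ count the positions where both $U$ and $U'$ are nonzero. The support of $U$ has $Ns$ positions, all in distinct rows. Any $k\le D$ of them lie in the support of $U'$ with probability at most $(s/(m-D))^k$. So (4) holds with $\nu=Ns^2/(m-D)$.

Given the supports, $s\langle U,U'\rangle$ is a sum of $J$ independent uniform phases. Its $2d$th absolute moment is at most $d!J^d$. Therefore, for $d\le D$,
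$$\mathbb E|\langle U,U'\rangle|^{2d}\le d!\Big(\frac N{m-D}+\frac D{s^2}\Big)^d .$$
Lemma 4.10 gives $\operatorname{Adv}_D^2\le\sum_d(1-\varepsilon)^d\le1/\varepsilon$.

*Part (b).* Let $J$ be the size of the intersection of the two row supports. Then (4) holds with $\nu=s^2/m$.

Realize the Haar isometry as the polar factor $U_0$ of an $s\times N$ standard complex Gaussian matrix $G$. It is independent of $G^*G$, and unitary invariance gives $\mathbb E[G\mid U_0]=\chi U_0$ for a scalar $\chi$. By Hölder's inequality,
$$\chi=\frac{\mathbb E\operatorname{tr}(G^*G)^{1/2}}N\ge\frac{(\mathbb E\operatorname{tr}G^*G)^{3/2}}{N\,(\mathbb E\operatorname{tr}(G^*G)^2)^{1/2}}=\frac s{\sqrt{s+N}} .$$

By Jensen's inequality, replacing both isometries by $G/\chi$ and $G'/\chi$ can only increase $\mathbb E|\langle U,U'\rangle|^{2d}$. The inner product of two independent standard Gaussian vectors in $\mathbb C^q$ has $2d$th absolute moment $d!\,q(q+1)\cdots(q+d-1)$. Take $q=JN$, and use Minkowski's inequality and (4):
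$$\mathbb E|\langle U,U'\rangle|^{2d}\le\frac{d!\,\mathbb E(JN+d)^d}{\chi^{4d}}\le d!\Big[\Big(1+\frac Ns\Big)^2\Big(\frac Nm+\frac{2ND}{s^2}\Big)\Big]^d .$$
Lemma 4.10 completes the proof. ∎

## VI. Conclusion

Additional snapshots reduce the number of sensors that efficient blind calibration needs, down to the compressed sensing rate. We determined this trade-off up to logarithmic factors within the low-degree framework, and located the transition at $nN=m$ exactly.

Several questions remain. Our algorithms are analyzed only for stable rank above a constant, and we do not identify the sharp constant for small fixed $N$. Logarithmic gaps remain in the terms involving $s^2$. Structured matrices $A$ and adversarial noise are not covered.

## Appendix

**Proof of Lemma 4.3.** The eigenvalues of $\Sigma$ are at most $1/r$ and sum to one. By concavity of the logarithm, $\mathbb Ee^{-t\|g\|^2}\le(1+t/r)^{-r}$. Integrating against $t^{15}/15!$ gives $\mathbb E\|g\|^{-32}\le(r/(r-16))^{16}\le C$.

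Put $f(V)=\langle g,V^\top a\rangle-\mu\langle X,V\rangle$. The variables $\|g\|^2-1$, $\langle v,g\rangle$ and $f(V)$ are centered Gaussian polynomials of degree at most two. By Wick's formula, their variances are $\operatorname{tr}\Sigma^2$, $v^*\Sigma v$ and $\operatorname{tr}(\Sigma V^\top\overline V)$, each at most $1/r$. By hypercontractivity, their $L^{32}$ norms are at most $C/\sqrt r$.

The $L^{16}$ bounds now follow from Hölder's inequality, from $|\|g\|-1|\le|\|g\|^2-1|$, and from
$$\langle\hat g,V^\top a\rangle-\mu\langle X,V\rangle=\frac{f(V)+\mu\langle X,V\rangle(1-\|g\|)}{\|g\|}.\tag{5}$$
Finally,
$$\mathbb E|\langle v,\hat g\rangle|^2\le v^*\Sigma v+\mathbb E\big[|\langle v,g\rangle|^2\,|\|g\|^{-2}-1|\big]\le1/r+Cr^{-3/2}.\qquad∎$$

**Proof of Lemma 4.4.** The second inequality is the standard restricted isometry property of order $4s$, applied to each column.

For the first, let $f_k(V)=\langle g_k,V^\top a_k\rangle-\mu\langle X,V\rangle$ and $\Phi=\sup_{V\in\mathcal V}\sum_k|f_k(V)|$. We have $\mathbb E|f_k(V)|\le1/\sqrt r$. Apply symmetrization and contraction to the real and imaginary parts. With independent signs $\epsilon_k$,
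$$\mathbb E\Phi\le\frac{2n}{\sqrt r}+4\,\mathbb E\|P\|_{\mathcal V},\qquad P=\sum_k\epsilon_k(\overline{a_k}g_k^\top-\mu X).$$

Now $\|P\|_{\mathcal V}^2$ is the sum over the columns $p_j$ of $\sup_v|\langle p_j,v\rangle|^2$, where $v$ ranges over $2s$-sparse unit vectors. For fixed $v$, the inner product is a sum of $n$ independent centered variables with subexponential norm at most $C\Sigma_{jj}^{1/2}$. Bernstein's inequality and a net of size $e^{Cs_*}$ give
$$\mathbb E\sup_v|\langle p_j,v\rangle|^2\le C\Sigma_{jj}(ns_*+s_*^2).$$
Since $\operatorname{tr}\Sigma=1$ and $s_*\le n$, we obtain $\mathbb E\Phi\le C(n/\sqrt r+\sqrt{ns_*})$.

The matrix with rows $g_k^\top$ is $G=\mu AX+\sqrt{(1-\mu^2)/N}\,\widetilde W$, where $\widetilde W$ is standard Gaussian. As a function of $(A,\widetilde W)$, the supremum $\Phi$ has gradient norm at most $C(\sup_{\mathcal V}\|AV\|_F+\|G\|_F)$. The Gaussian Poincaré inequality gives $\operatorname{Var}\Phi\le Cn$.

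Let $\tau=\delta/8$, and let $\beta>0$ be small in terms of $\delta$. For large $r$ and $n/s_*$, the following hold w.h.p.

1. $\Phi\le\tau\beta n/2$.
2. At most $\beta n/2$ indices satisfy $|\|g_k\|-1|>\tau$.
3. $\|A_Iv\|^2\le C(\beta n\log(e/\beta)+s_*)$ for all row sets $I$ with $|I|\le\beta n$ and all $2s$-sparse unit vectors $v$.

The first two follow from Chebyshev's inequality and Lemma 4.3. The third follows from the Gaussian operator norm bound and a union bound over submatrices.

Given $V\in\mathcal V$, let $I$ contain the indices in item 2 and those with $|f_k(V)|>\tau$. Then $|I|\le\beta n$. For $k\notin I$, identity (5) gives $|(ZV)_k-\mu\langle X,V\rangle|\le4\tau=\delta/2$. The total squared error on $I$ is at most $2\|A_IV\|_F^2+2|I|$. By item 3, this is at most $\delta^2n/2$ for small $\beta$ and large $n/s_*$. Adding the two contributions proves the claim.

The argument also applies when $\mu=0$ and $\Sigma=I/N$, which is the null model. ∎

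**Proof of Lemma 4.5.** Given $\hat g_k$, the variables $r|H_{kl}|^2$ for $l\ne k$ are independent. By Lemma 4.3, they have mean at most $1+\delta/2$ and bounded fourth moment. The fourth moment inequality for sums gives $\mathbb P(h_k>(1+\delta)n/r)\le C_\delta/n^2$. Also $\mathbb E(r|H_{kl}|^2)^6\le C$, so $\mathbb P(r|H_{kl}|^2>\sqrt n)\le C/n^3$. Union bounds complete the proof. ∎

**Proof of Lemma 4.6.** Let $\xi_k=U_1^\top a_k$ and $X_0=U_1^*X$. Define i.i.d. matrices in $\mathbb C^{R\times N}$ by
$$\phi_k=\overline{\xi_k}\,\hat g_k^\top,\qquad\psi_k=\phi_k-\mu X_0 .$$
With $e_k=\langle\psi_k,X_0\rangle$,
$$(H\circ A_1A_1^*)_{kl}=\langle\phi_k,\phi_l\rangle=\mu^2+\mu e_k+\mu\overline{e_l}+\langle\psi_k,\psi_l\rangle .\tag{6}$$

Lemma 4.3 with $V=U_1V_0$ shows that $\langle\psi_k,V_0\rangle$ has $L^{16}$ norm at most $C/\sqrt r$ whenever $\|V_0\|_F=1$. Hence the second moment operator $\Gamma=\mathbb E\psi\psi^*$ satisfies $\|\Gamma\|\le C/r$. By Chebyshev's inequality, $\|e\|^2\le Cn/r$ w.h.p. The two terms of (6) involving $e$, with their diagonal removed, therefore have norm at most $Cn/\sqrt r$.

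Let $F$ be the matrix $(\langle\psi_k,\psi_l\rangle)$ with its diagonal removed. The variables $\xi_1^\top\overline{\xi_2}$ and $H_{12}$ have $L^{16}$ norms at most $C\sqrt R$ and $C/\sqrt r$. Since $R\le\kappa^2r$, identity (6) gives $\mathbb E|F_{12}|^8\le C$. In particular, $\operatorname{tr}\Gamma^2=\mathbb E|F_{12}|^2\le C$.

Expand $\operatorname{tr}F^4$ over closed walks of length four. A walk on four distinct indices has expectation $\operatorname{tr}\Gamma^4\le C/r^2$. There are $O(n^3)$ other walks, each with bounded expectation. Walks on disjoint index sets are independent, and $O(n^7)$ pairs of walks intersect. Thus
$$\mathbb E\operatorname{tr}F^4\le Cn^4/r^2+Cn^3,\qquad\operatorname{Var}(\operatorname{tr}F^4)\le Cn^7 .$$
By Chebyshev's inequality, $\|F\|\le(\operatorname{tr}F^4)^{1/4}\le\delta n/2$ w.h.p. Restoring the diagonal of $\mu^2\mathbf 1\mathbf 1^\top$ changes the norm by at most one. ∎

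**Proof of Lemma 4.7.** Condition on a matrix $H$ that satisfies Lemma 4.5. Gamma tail bounds give, w.h.p. and for all $l$,
$$L_{ll}^2\le m+C\sqrt{m\log n},\qquad|L_{ll}^2-m|\le n+R+C\sqrt{m\log n}.$$
Since $m\ge n$, the first claim follows. Using $h_k\le2n/r$, $R\le\kappa^2r$ and $m\le nr$, we also get
$$|b_k-mh_k|/\theta\le C\big(n/r+1+\sqrt{n\log n}\big)\le\delta n/2 .$$

Let $L_0$ be the strictly lower triangular part of $L$. Then $H^\circ\circ LL^*=\Xi+H^\circ\circ L_0L_0^*$. It remains to bound $\Psi=\|H^\circ\circ L_0L_0^*\|$.

Let $L_0'$ be an independent copy of $L_0$, and put $L_\pm=(L_0\pm L_0')/\sqrt2$. These are again independent copies of $L_0$, and
$$L_0L_0^*-L_0'L_0'^*=L_+L_-^*+L_-L_+^* .$$
The off-diagonal entries of $L_0'L_0'^*$ have mean zero. Jensen's inequality therefore gives $\mathbb E\Psi\le2\,\mathbb E\|H^\circ\circ L_0L_0'^*\|$.

Given $L_0'$, the rows of $L_0L_0'^*$ are independent circular Gaussian vectors with covariance at most $\|L_0'\|^2I$. Adding independent Gaussian rows to complete the covariance can only increase the expected norm. Hence, for a standard $n\times n$ complex Gaussian matrix $G$,
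$$\mathbb E\Psi\le C\sqrt n\;\mathbb E\|H^\circ\circ G\|.$$

Split $G$ into its Hermitian and skew-Hermitian parts. Apply Fact 4.1 to each part and its negative, with $v\le1$ and $\rho^2\le2n/r$. The choice $M=I/\rho$ shows that $\mathcal E(0)\le2\rho$. This gives
$$\mathbb E\Psi\le C\big(n/\sqrt r+n^{3/4}\log^{3/4}n\big).$$

Entrywise multiplication by $H$ is a contraction in the spectral norm, because $H$ is positive semidefinite with unit diagonal. So the gradient of $\Psi$ with respect to $L_0$ has norm at most $C\|L_0\|$. The Poincaré inequality gives $\operatorname{Var}\Psi\le Cn$. Hence $\Psi\le\delta n/2$ w.h.p. ∎

**Proof of Lemma 4.8.** For the first bound, take $M=I/\tau$. The resulting matrix is diagonal, with entries
$$\tau+b_k(1/\tau-1/\theta)\le2\tau-\tau^2/\theta .$$

Suppose the second bound fails. Then some $M\succ0$ satisfies $M^{-1}+\theta zz^*\preceq\Lambda$, where $\Lambda$ is diagonal with
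$$\Lambda_k=\theta+\sum_lb_{kl}(1/\theta-M_{ll}).$$
Let $\Lambda_+=\max_k\Lambda_k$. Since $\Lambda\succ\theta zz^*$, we have $\Lambda_+>\theta$. Since $M^{-1}\preceq\Lambda_+I$, we have $M_{ll}\ge1/\Lambda_+$ for all $l$. At an index where the maximum is attained,
$$\Lambda_+-\theta\le b_k\Big(\frac1\theta-\frac1{\Lambda_+}\Big)=\frac{b_k}{\theta\Lambda_+}(\Lambda_+-\theta)<\Lambda_+-\theta .$$
This is a contradiction. ∎

**Proof of Lemma 4.9.** Suppose $x_\ell=0$. Then $a_{k\ell}$ is independent of $\hat g_k$. We have $0\le\mathbb E(|a_{k\ell}|^2-1)^p\le p!/2$ for $p\ge2$, and $\mathbb E\hat g\hat g^*\preceq(2/r)I$. By Fact 4.2, w.h.p. all such $\ell$ satisfy
$$\lambda_{\max}(M_\ell)\le C\big(\sqrt{n\log(mN)/r}+\log(mN)\big).\tag{7}$$

Now suppose $\|x_\ell\|^2\ge1/(2s)$. Let $v=x_\ell/\|x_\ell\|$ and $f=|\langle v,\hat g\rangle|^2$. Write $f=|p|^2/(|p|^2+q^2)$, where $p=\langle v,g\rangle$ and $q=\|(I-vv^*)g\|$. Here $q>0$ almost surely, and $q$ does not depend on the coordinate $a_\ell$ of the sensing vector. The variable $p$ is affine in $a_\ell$, with slope $\mu\|x_\ell\|$.

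Gaussian integration by parts in $a_\ell$ gives
$$\mathbb E(|a_\ell|^2-1)f=\mathbb E\,\partial\bar\partial f=\mu^2\|x_\ell\|^2\,\mathbb E\frac{(1-f)(1-2f)}{\|g\|^2}.$$
Jensen's inequality gives $\mathbb E\|g\|^{-2}\ge1$, and Lemma 4.3 gives $\mathbb Ef\|g\|^{-2}\le C/r$. So the expectation on the left is at least $\mu^2/(4s)$ for large $r$.

Since $f\le1$, the Cauchy–Schwarz inequality gives $\mathbb E|(|a_\ell|^2-1)f|^j\le C^jj!/r^2$ for $j\ge2$. By Bernstein's inequality, w.h.p. all such $\ell$ satisfy
$$\lambda_{\max}(M_\ell)\ge v^*M_\ell v\ge\frac{\mu^2n}{4s}-C\Big(\frac{\sqrt{n\log m}}r+\log m\Big).$$
Under the assumed sample size, this exceeds the bound (7). These rows therefore rank above every zero row. There are at most $s$ nonzero rows, so they all belong to $\Omega$. ∎

**Proof of Lemma 4.10.** Rescale $Y$ by $\mu\sqrt N$, so that the data are standard Gaussian under $\mathbb Q$. For sensor $k$, introduce formal variables $\alpha_k,\alpha_k'\in\mathbb C^m$ and $\beta_k,\beta_k'\in\mathbb C^N$. Collect them in a vector $t$. Define the complex Hermite polynomials $h_\nu$ by
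$$\sum_\nu\frac{h_\nu t^\nu}{\nu!}=\prod_k\exp\big(\alpha_k^\top a_k+\alpha_k'^\top\overline{a_k}+\beta_k^\top y_k+\beta_k'^\top\overline{y_k}-\alpha_k^\top\alpha_k'-\beta_k^\top\beta_k'\big).$$
They form an orthogonal basis under $\mathbb Q$, with $\mathbb E_{\mathbb Q}|h_\nu|^2=\nu!$.

Give the polynomials in $t$ the inner product in which monomials are orthogonal and $\|t^\nu\|^2=\nu!$. Then $\operatorname{Adv}_D^2$ is the squared norm of the part of degree at most $4D$ of the $\mathbb P$-expectation of this generating function.

Condition on $U$ and $\lambda$. Since $U^*U=I$, the $k$th factor has expectation
$$\exp(\mu\lambda_kp_k+\mu\overline{\lambda_k}q_k),\qquad p_k=\alpha_k'^\top U\beta_k,\quad q_k=\alpha_k^\top\overline U\beta_k' .$$
Averaging over $\lambda_k$ gives $\sum_j\mu^{2j}(p_kq_k)^j/(j!)^2$. Terms with different tuples $(j_1,\dots,j_n)$ are orthogonal. Hence
$$\operatorname{Adv}_D^2=\sum_{d\le D}\mu^{4d}\sum_{j_1+\dots+j_n=d}\Big\|\mathbb E_U\prod_k\frac{p_k^{j_k}}{j_k!}\,\frac{q_k^{j_k}}{j_k!}\Big\|^2 .$$

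Let $T\in(\mathbb C^m)^{\otimes j}\otimes(\mathbb C^N)^{\otimes j}$, and pair it bilinearly with $\alpha^{\otimes j}\otimes\beta^{\otimes j}/j!$. The norm of the resulting polynomial equals the Frobenius norm of $T$ symmetrized in both groups of indices. It is therefore at most $\|T\|_F$.

The polynomials $p_k$ and $q_k$ use disjoint sets of variables. So each product above is the image of $U^{\otimes d}\otimes\overline U^{\otimes d}$ under a tensor product of such contractions. Each summand is at most
$$\big\|\mathbb E\,U^{\otimes d}\otimes\overline U^{\otimes d}\big\|_F^2=\mathbb E|\langle U,U'\rangle|^{2d}.$$
The number of tuples with sum $d$ is $\binom{n+d-1}d\le(n+D)^d/d!$. ∎

## References

[1] Y. Li, K. Lee, and Y. Bresler, "Blind gain and phase calibration via sparse spectral methods," *IEEE Trans. Inf. Theory*, 2019; arXiv:1712.00111.

[2] Y. Li, K. Lee, and Y. Bresler, "Optimal sample complexity for blind gain and phase calibration," *IEEE Trans. Signal Process.*, 2016.

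[3] S. Ling and T. Strohmer, "Self-calibration and bilinear inverse problems via linear least squares," *SIAM J. Imaging Sci.*, 2018.

[4] Ç. Bilen, G. Puy, R. Gribonval, and L. Daudet, "Convex optimization approaches for blind sensor calibration using sparsity," *IEEE Trans. Signal Process.*, 2014.

[5] C. Schülke, F. Caltagirone, and L. Zdeborová, "Blind sensor calibration using approximate message passing," arXiv:1406.5903.

[6] L. Wang and Y. Chi, "Blind deconvolution from multiple sparse inputs," *IEEE Signal Process. Lett.*, 2016.

[7] Q. Qu, X. Li, and Z. Zhu, "A nonconvex approach for exact and efficient multichannel sparse blind deconvolution," arXiv:1908.10776.

[8] A. Paulraj and T. Kailath, "Direction of arrival estimation by eigenstructure methods with unknown sensor gain and phase," *ICASSP*, 1985.

[9] Y. C. Eldar, W. Liao, and S. Tang, "Sensor calibration for off-the-grid spectral estimation," *Appl. Comput. Harmon. Anal.*, 2020.

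[10] M. Mondelli and A. Montanari, "Fundamental limits of weak recovery with applications to phase retrieval," *Found. Comput. Math.*, 2019.

[11] E. Troiani et al., "Fundamental computational limits of weak learnability in high-dimensional multi-index models," *AISTATS*, 2025.

[12] F. Kovačević, Y. Zhang, and M. Mondelli, "Spectral estimators for multi-index models: Precise asymptotics and optimal weak recovery," arXiv:2502.01583.

[13] F. Krzakala, P. Mergny, and V. Piccolo, "Spectral phase transitions in Gaussian multi-index models," arXiv:2608.12183.

[14] A. Pak, J. Ko, and F. Krzakala, "Optimal algorithms for the inhomogeneous spiked Wigner model," *NeurIPS*, 2023.

[15] A. S. Bandeira, G. Cipolloni, D. Schröder, and R. van Handel, "Matrix concentration inequalities and free probability II. Two-sided bounds and applications," arXiv:2406.11453.

[16] F. Lehner, "Computing norms of free operators with matrix coefficients," *Amer. J. Math.*, 1999.

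[17] I. M. Johnstone and A. Y. Lu, "On consistency and sparsity for principal components analysis in high dimensions," *J. Amer. Statist. Assoc.*, 2009.

[18] X.-T. Yuan and T. Zhang, "Truncated power method for sparse eigenvalue problems," *J. Mach. Learn. Res.*, 2013.

[19] D. Kunisky, A. S. Wein, and A. S. Bandeira, "Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio," arXiv:1907.11636.

[20] Y. Ding, D. Kunisky, A. S. Wein, and A. S. Bandeira, "Subexponential-time algorithms for sparse PCA," *Found. Comput. Math.*, 2024.

[21] G. Arpino and R. Venkataramanan, "Statistical-computational tradeoffs in mixed sparse linear regression," arXiv:2303.02118.

[22] S. Mao, "The polynomial-time low-degree conjecture is false," arXiv:2607.20318.

[23] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, 2012.

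[24] R. Vershynin, *High-Dimensional Probability*. Cambridge Univ. Press, 2018.

[25] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford Univ. Press, 2013.
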